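\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\E{{\mathbb E}}
\newcommand\R{{\mathbb R}}
\newcommand\Normal{{\mathcal N}}
\newcommand\ii{{\mathrm i}}
\newcommand\dto{\overset{d}{\to}}
\newcommand\bra[1]{\langle #1 \rangle}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Gaussian beta ensembles at high temperature:\\ a short proof of the Gaussian and Poisson limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nakano and Trinh proved two limit theorems for Gaussian beta ensembles with $n\beta\to2\alpha$: (1) linear statistics have Gaussian fluctuations, and (2) the bulk statistics is Poisson with an explicit intensity. We deduce both from one computation for independent points. The only estimate needed for the interaction follows from a coupling, Jensen's inequality and Dyson's integral. In (1), the test function may be any Borel function of polynomial growth.
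\end{abstract}

\section{Introduction}
\subsection{Background}
The Gaussian beta ensemble (G$\beta$E) is the law on $\R^n$ with density proportional to
\begin{equation}\label{GbE}
	\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{j=1}^n e^{-\lambda_j^2/2}.
\end{equation}
Throughout, $\beta>0$ depends on $n$, and limits are taken in the high temperature regime
\[
	n\to\infty,\qquad n\beta\to2\alpha\in[0,\infty).
\]
Nakano and Trinh \cite{NT18} determined the global fluctuations and the bulk statistics in this regime by two separate arguments, both based on the tridiagonal model of Dumitriu and Edelman \cite{DE02}.

Our purpose is to give a single elementary proof of their two theorems. We write \eqref{GbE} as an i.i.d.\ sample reweighted by a factor $e^{U_n}$. For the sample, the Gaussian and Poisson limits are classical, and in the limit $U_n$ becomes a quadratic function of the Gaussian variables alone. Reweighting therefore changes the Gaussian variances and leaves the Poisson process as it is.

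\subsection{Notations}
We use the same letter for a measure and its density, and put $\bra{\mu,f}=\int f\,d\mu$. For a fixed $E\in\R$, let
\[
	L_n=\frac1n\sum_{j=1}^n\delta_{\lambda_j},\qquad
	\xi_n=\sum_{j=1}^n\delta_{n(\lambda_j-E)}.
\]
Weak convergence of $\xi_n$ to a point process $\xi$ is equivalent to the convergence in distribution $\bra{\xi_n,\varphi}\dto\bra{\xi,\varphi}$ for every $\varphi\in C_c(\R)$ \cite[Theorem~16.16]{Kallenberg}. All test functions are real valued.

For $a>0$, the measure of associated Hermite polynomials has density
\begin{equation}\label{density}
	\bar\mu_a(x)=\frac{e^{-x^2/2}}{\sqrt{2\pi}\,|\hat f_a(x)|^2},\qquad
	\hat f_a(x)=\sqrt{\frac a{\Gamma(a)}}\int_0^\infty t^{a-1}e^{\ii xt-t^2/2}\,dt.
\end{equation}
We let $\bar\mu_0$ be the standard Gaussian density. The properties of $\bar\mu_a$ that we need are proved in Lemma~\ref{lem:density}.

For a bounded, rapidly decreasing probability density $\rho$, let $L^2_0(\rho)$ be the space of mean zero functions in $L^2(\rho)$, with inner product $(\cdot,\cdot)$. The operator $K_\rho$ on this space is defined by
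\[
	(K_\rho h_1,h_2)=-\iint\log|x-y|\,h_1(x)h_2(y)\,\rho(dx)\rho(dy).
\]
It is positive and Hilbert--Schmidt (Lemma~\ref{lem:spectral}).

\subsection{Results}
The first result concerns linear statistics.

\begin{theorem}\label{CLT}
Let $f$ be a Borel function such that $|f|$ is bounded by a polynomial. Under \eqref{GbE}, as $n\beta\to2\alpha$,
\[
	\sqrt n\,\big(\bra{L_n,f}-\E[\bra{L_n,f}]\big)\dto\Normal(0,\sigma_f^2),
\]
where $\sigma_f^2=\big((I+2\alpha K_{\bar\mu_\alpha})^{-1}f_0,f_0\big)$ and $f_0=f-\bra{\bar\mu_\alpha,f}$.
\end{theorem}

This contains \cite[Theorem~1.1]{NT18}, in which $f$ is $C^1$ and $f'$ grows polynomially. That proof treats polynomials by a martingale argument and then approximates $f$ using a Poincar\'e inequality. Later proofs, for various ensembles and classes of test functions, use Dyson's Brownian motion \cite{NTT}, transfer operators \cite{MM}, or the inversion of an unbounded master operator \cite{HL,DM}.

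The second result is \cite[Theorem~1.2]{NT18}.

\begin{theorem}\label{Poisson}
Under \eqref{GbE}, as $n\beta\to2\alpha$, the weak limit of $\xi_n$ exists and is the homogeneous Poisson point process of intensity $\bar\mu_\alpha(E)$.
\end{theorem}

The Poisson limit was discovered by Benaych-Georges and P\'ech\'e \cite{BP}, and its intensity was identified in \cite{NT18} by means of Anderson localization and a local law. The correlation function method of \cite{BP} was streamlined and generalized in \cite{NT20,Lambert}. There it starts from a law of large numbers supplied by a large deviation principle, and it requires a Wegner estimate, uniform bounds on the correlation functions and a truncation of the logarithm. None of these steps occurs below.

The reweighting scheme itself is known, and the works that use it are the closest to ours. For fluctuations of mean-field Gibbs measures with continuous interaction, see Ben Arous and Brunaud \cite{BB}. For point vortices, see Grotto and Romito \cite{GR} and Grotto \cite{Grotto}. Delgadino, Gvalani and Rosenzweig \cite{DGR} obtain a central limit theorem for log and Riesz gases by combining the limit theorem for degenerate $U$-statistics with a uniform bound on exponential moments, and we pass to Theorem~\ref{CLT} in the same way.

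The difficulty in this scheme is the uniform bound, because the kernel is infinite on the diagonal. For a general bounded base density it was proved by Delgadino and Gvalani \cite{DG}, who use a regularization of the kernel, Nelson's argument from field theory and a combinatorial estimate of high moments. See \cite{DGR,DJ,WZ} for further bounds of this type. Our main simplification is a proof of the bound on the line in a few lines, with no regularization and no expansion (Theorem~\ref{thm:moment}). We also observe that the same scheme gives Theorem~\ref{Poisson} at the cost of one extra term in a characteristic function. To our knowledge these two points are new.

Sections~2 and~3 deal with i.i.d.\ points in a general setting, and give the joint limit law and the moment bound. In Section~4 we reweight and then specialize to G$\beta$E. Appendix~A recalls the short classical evaluation of Dyson's integral, so that only textbook facts are taken for granted.

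\section{Limit laws for independent points}\label{sec:iid}
Let $\rho_n$ and $\rho$ be probability densities on $\R$ with the following properties.
\begin{itemize}
\item[A.] For each $l\ge1$ there is $C_l$ such that $\rho_n(x)\le C_l(1+x^2)^{-l}$ for all $n$ and $x$.
\item[B.] $\rho$ is continuous and positive, and $\rho_n\to\rho$ locally uniformly.
\end{itemize}
We write $\E_0$ for the expectation under which $\lambda_1,\dots,\lambda_n$ are i.i.d.\ with density $\rho_n$. Let $\omega(x)=1/(\pi(1+x^2))$ be the Cauchy density. By Conditions A and B, there is $p>0$ such that
\begin{equation}\label{domination}
	p\rho_n\le\omega\ \text{ for all }n,\qquad p\rho\le\omega.
\end{equation}

The map $w(x)=(x-\ii)/(x+\ii)$ sends $\omega$ to the uniform law on the unit circle. Put
\[
	g(x,y)=\log|w(x)-w(y)|=\log\frac{2|x-y|}{\sqrt{(1+x^2)(1+y^2)}}.
\]
The Fourier series of $\log|1-e^{\ii\theta}|$ gives
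\begin{equation}\label{Fourier}
	g(x,y)=-\sum_{l\ge1}\frac1l\Real\Big(w(x)^l\,\overline{w(y)}^{\,l}\Big)
\end{equation}
in $L^2(\omega\otimes\omega)$, and in $L^2(\omega)$ for each fixed $x$. In particular,
\begin{equation}\label{g-moments}
	\int g(x,y)\,\omega(dy)=0,\qquad \int g(x,y)^2\,\omega(dy)=\frac{\pi^2}{12}\qquad(x\in\R).
\end{equation}

For a symmetric kernel $r$ and a probability density $\nu$, define the centered kernel
\[
	r^\nu(x,y)=\iint r\;d(\delta_x-\nu)\,d(\delta_y-\nu).
\]
The map $r\mapsto r^\nu$ is an orthogonal projection in $L^2(\nu\otimes\nu)$ which annihilates functions of only one variable. Thus $g$ and $\log|x-y|$ have the same centered kernel. The random variables of interest are
\[
	U_n=\beta\sum_{i<j}g^{\rho_n}(\lambda_i,\lambda_j),\qquad
	S_n(h)=\frac1{\sqrt n}\sum_{j=1}^n\tilde h(\lambda_j),\quad\text{where }\tilde h=h-\bra{\rho_n,h}.
\]

\begin{lemma}\label{lem:spectral}
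The space $L^2_0(\rho)$ has an orthonormal basis of bounded functions $\psi_k$ such that $K_\rho\psi_k=\kappa_k\psi_k$, with $\kappa_k>0$ and $\sum_k\kappa_k^2<\infty$. Moreover, $g^\rho=-\sum_k\kappa_k\,\psi_k\otimes\psi_k$ in $L^2(\rho\otimes\rho)$.
\end{lemma}
\begin{proof}
By \eqref{domination} and \eqref{g-moments}, $\sup_x\|g^\rho(x,\cdot)\|_{L^2(\rho)}<\infty$. So the symmetric operator on $L^2(\rho)$ with kernel $-g^\rho$ is Hilbert--Schmidt, and its range consists of bounded functions. It annihilates constants and equals $K_\rho$ on $L_0^2(\rho)$. For nonzero $h\in L^2_0(\rho)$, \eqref{Fourier} gives
\[
	(K_\rho h,h)=\sum_{l\ge1}\frac1l\,|\bra{\rho,hw^l}|^2>0,
\]
since a finite measure on the circle is determined by its Fourier coefficients. Now apply the spectral theorem.
\end{proof}

Fix a Borel function $f$ of polynomial growth and $\varphi\in C_c(\R)$. Let $Z_1,Z_2,\dots$ be i.i.d.\ standard Gaussians, and let $\xi$ be a Poisson process of intensity $\rho(E)$ independent of them. With $c_k=\bra{\rho,f\psi_k}$, put
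\[
	G=\sum_k c_kZ_k,\qquad U=-\alpha\sum_k\kappa_k(Z_k^2-1).
\]
Both series converge in $L^2$ and almost surely. We write $U^{(M)}$ for the $M$th partial sum of $U$. The next lemma is the classical limit theorem for degenerate $U$-statistics \cite[\S5.5.2]{Serfling}, with $S_n(f)$ and $\xi_n$ carried through its usual proof.

\begin{lemma}\label{lem:iid}
Under $\E_0$,
\[
	\big(S_n(f),\bra{\xi_n,\varphi},U_n\big)\dto\big(G,\bra{\xi,\varphi},U\big).
\]
\end{lemma}
\begin{proof}
Let $h$ be a Borel function of polynomial growth. Substituting $x=E+s/n$ in the part of the integral that involves $\varphi$, we get
\begin{align*}
	&\int e^{\ii\tilde h(x)/\sqrt n+\ii\varphi(n(x-E))}\rho_n(x)\,dx\\
	&\quad=\bra{\rho_n,e^{\ii\tilde h/\sqrt n}}
	+\frac1n\int e^{\ii\tilde h(E+s/n)/\sqrt n}\,(e^{\ii\varphi(s)}-1)\,\rho_n(E+s/n)\,ds\\
	&\quad=1-\frac{\Var_\rho(h)}{2n}+\frac{\rho(E)}n\int(e^{\ii\varphi(s)}-1)\,ds+o(1/n).
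\end{align*}
For the first term we used Taylor's formula: by Conditions A and B, $\bra{\rho_n,|\tilde h|^3}$ is bounded and $\bra{\rho_n,\tilde h^2}\to\Var_\rho(h)$. For the second we used Condition~B and the boundedness of $h$ near $E$. Taking the $n$th power,
\[
	\E_0\big[e^{\ii S_n(h)+\ii\bra{\xi_n,\varphi}}\big]\to
	\exp\Big(-\frac12\Var_\rho(h)+\rho(E)\int(e^{\ii\varphi(s)}-1)\,ds\Big).
\]
Apply this to linear combinations of $f,\psi_1,\dots,\psi_M$ and to multiples of $\varphi$. L\'evy's continuity theorem yields
\begin{equation}\label{finite}
	\big(S_n(f),\bra{\xi_n,\varphi},S_n(\psi_1),\dots,S_n(\psi_M)\big)\dto\big(G,\bra{\xi,\varphi},Z_1,\dots,Z_M\big).
\end{equation}

Next, let
\begin{align*}
	U_n^{(M)}&=-\beta\sum_{k\le M}\kappa_k\sum_{i<j}\tilde\psi_k(\lambda_i)\tilde\psi_k(\lambda_j)\\
	&=-\frac{n\beta}2\sum_{k\le M}\kappa_k\Big(S_n(\psi_k)^2-\frac1n\sum_{j}\tilde\psi_k(\lambda_j)^2\Big).
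\end{align*}
The last average tends to $1$ in probability by Chebyshev's inequality. Hence \eqref{finite} gives the assertion with $U_n^{(M)}$ and $U^{(M)}$ in place of $U_n$ and $U$.

To remove the cutoff, put $r_M=g^\rho+\sum_{k\le M}\kappa_k\,\psi_k\otimes\psi_k$. Since $(g^\rho)^{\rho_n}=g^{\rho_n}$, we have
\[
	U_n-U_n^{(M)}=\beta\sum_{i<j}r_M^{\rho_n}(\lambda_i,\lambda_j).
\]
The summands are orthogonal, because a centered kernel has mean zero in each variable. Therefore
\[
	\E_0\big[(U_n-U_n^{(M)})^2\big]\le\frac{(n\beta)^2}2\iint r_M^2\,d\rho_n\,d\rho_n
	\ \xrightarrow[n\to\infty]{}\ 2\alpha^2\sum_{k>M}\kappa_k^2.
\]
Dominated convergence applies here by \eqref{domination}, since $r_M-g$ is bounded and $g\in L^2(\omega\otimes\omega)$. The limit tends to $0$ as $M\to\infty$, and $U^{(M)}\to U$ in $L^2$. Letting first $n$ and then $M$ tend to infinity in the joint characteristic function proves the lemma.
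\end{proof}

\section{Exponential moments of the interaction}\label{sec:moment}
We keep the setting of Section~\ref{sec:iid}. Dyson's integral, proved in Appendix~\ref{app:Dyson}, states that for i.i.d.\ uniform points $z_1,\dots,z_n$ on the unit circle,
\begin{equation}\label{Dyson}
	\E\Big[\prod_{i<j}|z_i-z_j|^{2s}\Big]=\frac{\Gamma(1+ns)}{\Gamma(1+s)^n}\qquad(s>0).
\end{equation}
We show that $U_n$ is a multiple of a conditional expectation of $\sum_{i<j}\log|z_i-z_j|$. Jensen's inequality then applies, as it does in decoupling arguments for $U$-statistics \cite{dlPG}.

\begin{theorem}\label{thm:moment}
Let $q>0$ and $s=q\beta/(2p^2)$. Then
\[
	\E_0[e^{qU_n}]\le\frac{\Gamma(1+ns)}{\Gamma(1+s)^n}.
\]
In particular, $\sup_n\E_0[e^{qU_n}]<\infty$.
\end{theorem}
\begin{proof}
Given $\lambda=(\lambda_1,\dots,\lambda_n)$, choose $Y_1,\dots,Y_n$ independently, $Y_j$ having the law
\[
	\omega+p\,(\delta_{\lambda_j}-\rho_n).
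\]
This is a probability measure by \eqref{domination}. Its average over $\lambda_j$ is $\omega$, so unconditionally the points $w(Y_j)$ are i.i.d.\ and uniform on the circle. By \eqref{g-moments}, $g$ integrates to zero against $\omega$ in each variable. The $\lambda_j$ being almost surely distinct, it follows that
\[
	\E_0[g(Y_i,Y_j)\mid\lambda]=p^2g^{\rho_n}(\lambda_i,\lambda_j)\qquad(i\ne j).
\]
Thus $qU_n=\E_0[\,2s\sum_{i<j}g(Y_i,Y_j)\mid\lambda\,]$, and Jensen's inequality gives
\[
	\E_0[e^{qU_n}]\le\E_0\Big[\prod_{i<j}|w(Y_i)-w(Y_j)|^{2s}\Big]=\frac{\Gamma(1+ns)}{\Gamma(1+s)^n}.
\]
By convexity, $\log\Gamma(1+s)\ge-\gamma s$, where $\gamma$ is Euler's constant. So the right side is at most $e^{\gamma ns}\,\Gamma(1+ns)$, and $ns$ is bounded.
\end{proof}

\section{Gaussian fluctuations and Poisson statistics}
\subsection{Reweighted i.i.d.\ points}

\begin{theorem}\label{thm:general}
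Assume Conditions A and B, and let $(\lambda_1,\dots,\lambda_n)$ have density proportional to $e^{U_n}\prod_j\rho_n(\lambda_j)$. Then, for $f$, $\varphi$ and $\xi$ as in Section~{\rm\ref{sec:iid}},
\[
	\big(S_n(f),\bra{\xi_n,\varphi}\big)\dto\big(X,\bra{\xi,\varphi}\big),\qquad \E[S_n(f)]\to0,
\]
where $X$ is independent of $\xi$ and is centered Gaussian with variance $\sum_kc_k^2/(1+2\alpha\kappa_k)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:moment}, the weights $e^{U_n}$ are uniformly integrable under $\E_0$. So Lemma~\ref{lem:iid} shows that $0<\E[e^U]<\infty$ and that, for bounded continuous $F$ on $\R^2$,
\begin{equation}\label{tilt}
\begin{split}
	\E\big[F(S_n(f),\bra{\xi_n,\varphi})\big]
	&=\frac{\E_0\big[F(S_n(f),\bra{\xi_n,\varphi})\,e^{U_n}\big]}{\E_0[e^{U_n}]}\\
	&\to\frac{\E\big[F(G,\bra{\xi,\varphi})\,e^U\big]}{\E[e^U]}.
\end{split}
\end{equation}
The same holds for $F(x,y)=x$. Indeed, under $\E_0$ the norms
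\[
	\|S_n(f)e^{U_n}\|_{4/3}\le\|S_n(f)\|_2\,\|e^{U_n}\|_4
\]
are bounded, which again gives uniform integrability.

It remains to find the law of $(G,\xi)$ under the weight $e^U/\E[e^U]$. Since $U-U^{(M)}$ is independent of $(\xi,Z_1,\dots,Z_M)$, the law of this vector is reweighted only by a constant multiple of $\prod_{k\le M}e^{-\alpha\kappa_kZ_k^2}$. This holds for every $M$. Hence $\xi,Z_1,Z_2,\dots$ remain independent, $\xi$ keeps its law, and $Z_k$ acquires the law $\Normal(0,(1+2\alpha\kappa_k)^{-1})$. The series $G=\sum_kc_kZ_k$ still converges almost surely, so $G$ is independent of $\xi$ and has the law of $X$. Both claims now follow from \eqref{tilt}.
\end{proof}

\subsection{Gaussian beta ensembles}
To put G$\beta$E in the above form, we check directly that \eqref{density} solves the mean-field equation. The computation of this density from a second order differential equation is classical; compare \cite{AW,ABG,DS}. The identity \eqref{mean-field} was obtained in \cite{NT18} as a by-product of the local law.

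\begin{lemma}\label{lem:density}
The function $(a,x)\mapsto\bar\mu_a(x)$ is positive and continuous on $[0,\infty)\times\R$. For each $A>0$ there is a constant $C$ such that
\begin{equation}\label{tail}
	\bar\mu_a(x)\le C(1+x^2)^Ae^{-x^2/2}\qquad(0\le a\le A,\ x\in\R).
\end{equation}
Each $\bar\mu_a$ is a probability density, and
\begin{equation}\label{mean-field}
	\bar\mu_a(x)=\frac1{\sqrt{2\pi}\,\Gamma(1+a)}\exp\Big(-\frac{x^2}2+2a\int\log|x-y|\,\bar\mu_a(dy)\Big).
\end{equation}
\end{lemma}
\begin{proof}
Define the entire function
\[
	u_a(z)=\frac1{\Gamma(a)}\int_0^\infty t^{a-1}e^{\ii zt-t^2/2}\,dt
	=\frac1{\Gamma(1+a)}\int_0^\infty t^a(t-\ii z)e^{\ii zt-t^2/2}\,dt.
\]
The second form, obtained by integrating by parts, is jointly continuous for $a\ge0$ and gives $u_0=1$. For all $a\ge0$,
\begin{equation}\label{mu-u}
	\bar\mu_a(x)=\frac{e^{-x^2/2}}{\sqrt{2\pi}\,\Gamma(1+a)\,|u_a(x)|^2}.
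\end{equation}
Let $a>0$ and write $u=u_a$. Then $u'=\ii au_{a+1}$. Integrating the $t$-derivative of $t^ae^{\ii zt-t^2/2}$ over $(0,\infty)$ gives $u''+zu'+au=0$.

\smallskip
\emph{Step 1: $u$ has no zero in $\Image z\ge0$.}
The function $v=e^{z^2/4}u$ solves $v''=(z^2/4+1/2-a)v$. Hence $J=\Image(v'\bar v)$ satisfies
\[
	\partial_xJ(x+\ii y)=\tfrac12xy\,|v(x+\ii y)|^2.
\]
For $y\ge0$ it follows that
\[
	J(x+\ii y)\ge J(\ii y)=e^{-y^2/2}\,u_a(\ii y)\big(au_{a+1}(\ii y)+\tfrac y2u_a(\ii y)\big)>0,
\]
so $u(x+\ii y)\ne0$. On the real line, $J=e^{x^2/2}\Image(u'\bar u)$ is constant. Its value is $au_a(0)u_{a+1}(0)=\sqrt{\pi/2}/\Gamma(a)$, by $u_a(0)=2^{a/2-1}\Gamma(a/2)/\Gamma(a)$ and the duplication formula. In view of \eqref{mu-u}, the function $m=u'/(au)$ therefore satisfies
\begin{equation}\label{boundary}
	\Image m(x)=\pi\bar\mu_a(x)\qquad(x\in\R).
\end{equation}

\smallskip
\emph{Step 2: behavior at infinity.} With the principal branch of the power, we claim that
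\begin{equation}\label{asymptotics}
	|(-\ii z)^au_a(z)-1|\le a(a+1)2^{a/2}|z|^{-2}\qquad(\Image z\ge0,\ z\ne0).
\end{equation}
Since $u_a(-\bar z)=\overline{u_a(z)}$, we may assume $0\le\arg z\le\pi/2$. The integrand in the first formula for $u_a$ then decays exponentially in the sector $0\le\arg t\le\pi/4$, so we may integrate along the ray $\arg t=\pi/4$. On this ray,
\[
	|e^{\ii zt}|\le e^{-|z||t|/\sqrt2},\qquad |e^{-t^2/2}-1|\le|t|^2/2.
\]
Replacing $e^{-t^2/2}$ by $1$ turns $u_a(z)$ into $(-\ii z)^{-a}$, with an error of at most $\frac{\Gamma(a+2)}{2\Gamma(a)}(\sqrt2/|z|)^{a+2}$. This proves \eqref{asymptotics}.

Positivity and continuity of $\bar\mu_a(x)$ follow from \eqref{mu-u} and Step~1. The bound \eqref{tail} follows from \eqref{asymptotics} for large $|x|$, and from compactness for the remaining $x$.

\smallskip
\emph{Step 3: the mean-field equation.} There is nothing to prove for $a=0$. For $a>0$, the function $m=\ii u_{a+1}/u_a$ is holomorphic in a neighborhood of the closed upper half-plane, and $zm(z)\to-1$ at infinity in that half-plane by \eqref{asymptotics}. For $\Image z>0$, Cauchy's formula gives
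\[
	\int_\R\frac{m(x)}{x-z}\,dx=2\pi\ii\,m(z),\qquad\int_\R\frac{m(x)}{x-\bar z}\,dx=0.
\]
Subtracting the conjugate of the second identity from the first and using \eqref{boundary}, we obtain
\[
	m(z)=\int\frac{\bar\mu_a(dx)}{x-z}.
\]
Letting $z\to\ii\infty$ shows that $\bar\mu_a$ has mass $1$. Moreover, the function $\log u(z)+a\int\log(z-y)\,\bar\mu_a(dy)$ has derivative zero in the upper half-plane. By \eqref{asymptotics}, its real part tends to $0$ as $z\to\ii\infty$. Hence
\[
	\log|u(z)|=-a\int\log|z-y|\,\bar\mu_a(dy).
\]
Let $\Image z\downarrow0$, use monotone convergence, and insert the result in \eqref{mu-u}. This gives \eqref{mean-field}.
\end{proof}

\begin{proof}[Proof of Theorems~{\rm\ref{CLT}} and~{\rm\ref{Poisson}}]
Let $\alpha_n=(n-1)\beta/2$, $\rho_n=\bar\mu_{\alpha_n}$ and $\rho=\bar\mu_\alpha$. Since $\alpha_n\to\alpha$, Lemma~\ref{lem:density} gives Conditions A and B. Because $g^{\rho_n}$ is the centered kernel of $\log|x-y|$,
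\[
	U_n=\beta\sum_{i<j}\log|\lambda_i-\lambda_j|-2\alpha_n\sum_{j}\int\log|\lambda_j-y|\,\rho_n(dy)+\text{const}.
\]
By \eqref{mean-field}, $e^{U_n}\prod_j\rho_n(\lambda_j)$ is thus proportional to \eqref{GbE}, and Theorem~\ref{thm:general} applies.

The convergence of the second coordinate, for every $\varphi\in C_c(\R)$, is Theorem~\ref{Poisson}. For Theorem~\ref{CLT}, note that
\[
	\sqrt n\,\big(\bra{L_n,f}-\E[\bra{L_n,f}]\big)=S_n(f)-\E[S_n(f)]\dto X,
\]
and that $\sum_kc_k^2/(1+2\alpha\kappa_k)=\sigma_f^2$ by Lemma~\ref{lem:spectral}.
\end{proof}

The proof shows in addition that the two limits are independent. Since $S_n(f)$ is tight and $\bra{\rho_n,f}\to\bra{\bar\mu_\alpha,f}$, it also shows that $L_n$ converges weakly to $\bar\mu_\alpha$ in probability. So the intensity in Theorem~\ref{Poisson} is indeed the density of states.

\appendix
\section{Dyson's integral}\label{app:Dyson}
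Formula \eqref{Dyson} was conjectured by Dyson \cite{Dyson}, who reduced it to integer $s$, and was first proved by Gunson and by Wilson. For integer $s$ we reproduce the proof of Good \cite{Good}.

For integers $k_1,\dots,k_n\ge0$, let $T(k_1,\dots,k_n)$ be the constant term of the Laurent polynomial $\prod_{i\ne j}(1-z_i/z_j)^{k_i}$. Lagrange interpolation of the constant $1$ at the nodes $z_i$, evaluated at $0$, gives
\[
	\sum_i\prod_{j\ne i}(1-z_i/z_j)^{-1}=1.
\]
Hence $T(k_1,\dots,k_n)=\sum_iT(k_1,\dots,k_i-1,\dots,k_n)$ when all $k_i\ge1$. If $k_i=0$, then $z_i$ occurs only with nonpositive exponents, so the entry $k_i$ can be deleted without changing $T$. Finally, $T=1$ for $n=1$. These rules determine $T$, and the multinomial coefficient $(\sum_ik_i)!/\prod_ik_i!$ obeys them. Taking all $k_i=s$ proves \eqref{Dyson} for positive integers $s$.

Now multiply both sides of \eqref{Dyson} by $n^{-ns}$. They become bounded holomorphic functions on $\Real s>0$: the left side by Hadamard's inequality $\prod_{i<j}|z_i-z_j|^2\le n^n$, and the right side by Stirling's formula. By Carlson's theorem, a bounded holomorphic function on this half-plane that vanishes at the positive integers is zero. So \eqref{Dyson} holds for all $s>0$.

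\end{document}
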